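\documentclass[11pt,twoside,twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\on}{^{\otimes n}}

\begin{document}
\title{On Per-Letter and Block Criteria in Quantum Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code that compresses mixed quantum states, or simulates a quantum channel, can be judged one letter at a time or on the whole block. For classical sources, the per-letter criterion costs exactly as much as the block criterion does in the presence of common randomness. In the quantum setting this has been known only in special cases where both costs can be evaluated. It is shown here to hold for every finite-dimensional source and channel and at every rate of entanglement, including zero. The proof converts one kind of code into the other by symmetrization and a sparse repair, and needs no formula for either cost. It is also shown that the common cost can be far above the Holevo quantity: there are ensembles of $m$-qubit states with Holevo quantity at most $\sqrt{2m}$ whose visible compression requires $m-\sqrt{2m}$ qubits per letter, even with unlimited common randomness and under the per-letter criterion.
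\end{abstract}

\section{Introduction}

Let $\rho^{RA}$ be a state of two finite-dimensional systems, let $\mathcal{N}$ be a channel from $A$ to a finite-dimensional system $B$, and let $\theta^{RB}:=(\mathrm{id}\otimes\mathcal{N})(\rho^{RA})$. An encoder receives the $A$-parts of $n$ copies of $\rho^{RA}$ and sends a quantum message to a decoder, which outputs $B^n$. Neither has access to the reference $R^n$. Write $\tau$ for the resulting state of $R^nB^n$. The \emph{block criterion} asks that
\begin{align}
\epsilon_{\rm blk}:=\|\tau-\theta\on\|_1\label{eq:blk}
\end{align}
be small, while the \emph{per-letter criterion} asks this only of
\begin{align}
\epsilon_{\rm avg}:=\Big\|\frac1n\sum_{t=1}^n\tau^{R_tB_t}-\theta\Big\|_1.\label{eq:avg}
\end{align}
The former is the criterion of reverse Shannon theorems and the latter that of rate-distortion theory. A pure $\rho^{RA}$ gives channel simulation, and $\mathcal{N}=\mathrm{id}$ gives blind compression. If $R$ and $A$ are two copies of a classical label $x\sim p$ and $\mathcal{N}$ prepares $\rho_x$, we obtain visible compression of the ensemble $\{p_x,\rho_x\}$.

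The distinction between letterwise and blockwise fidelity for mixed states goes back to Barnum \emph{et al.} \cite{BCFJS}. For visible compression of commuting states, Winter \cite{Winter} showed that the per-letter rate equals the block rate with common randomness, both being the mutual information (see also \cite{BSST,DVC}). The two rates also agree for blind compression of ensembles \cite{KI}, and when entanglement is unlimited \cite{BDHSW,DHW}. Recently, Polloreno \cite{Polloreno} identified the ensembles that can be visibly compressed at the Holevo rate with common randomness, and on these the rates agree as well. In each case the equality comes from evaluating both sides. In general there are only regularized expressions, one family for the block criterion \cite{Horodecki,Hayashi,BDHSW,KL} and another for the per-letter criterion \cite{DHW,KKL}. Baghali Khanian and Leung \cite{KL} leave open how common randomness enters the tradeoff between qubits and entanglement. The same comparison appears in coordination theory as that of empirical with strong coordination \cite{CPC,YGA,NP}.

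A small example shows where the difficulty lies. Let $R$ and $A$ be trivial, let $\theta=I/2$ on a qubit, and consider a decoder that outputs $n/2$ copies of $(\ket{00}+\ket{11})/\sqrt2$, as in \cite[Example 1]{BCFJS}. Then $\epsilon_{\rm avg}=0$. The obvious use of common randomness is to permute the letters at random, but this does not make $\epsilon_{\rm blk}$ small. Indeed, for the Pauli observables $Y_t,Z_t$, the sum $\sum_tY_t$ vanishes on the output and $\sum_tZ_t$ has variance $2n$, whereas both have variance $n$ under $\theta\on$. Classically, a permutation-invariant distribution is determined by the law of its type, and the type can be corrected by changing a few letters. Here the mismatch sits in collective observables that do not commute. In a nontrivial problem these observables also involve $R^n$, and $B^n$ may be entangled with a system that the decoder discards.

Can the mismatch nevertheless always be removed at no cost in rate? We show that it can. This determines the effect of unlimited common randomness on the qubit--entanglement tradeoff: it turns the block region into the per-letter region.

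The plan of the proof is borrowed from Chen \emph{et al.} \cite{Chen}, who studied classical lossy compression with a prescribed per-letter output distribution. They symmetrize an approximate code over cyclic shifts, let the encoder derive the shift from the source and transmit it, and combine soft covering with a maximal coupling that repairs the remaining error on a small fraction of the letters. We symmetrize over all permutations, let the encoder select one from a short shared list by measuring the source, and repair by an operation whose Kraus operators have low weight. The main new ingredient is that such a repair can correct the entire joint state and not merely its marginals.

Section \ref{sec:coding} presents the equivalence and the repair theorem behind it. Section \ref{sec:gap} uses the equivalence to show that the per-letter rate can exceed the Holevo quantity by an arbitrarily large factor. Section \ref{sec:conclusion} contains closing comments, and the longer proofs are in the appendices.

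Notation: We write $|M|$ for the dimension of a system $M$, $\|\cdot\|_p$ for the Schatten $p$-norm, and $\|\cdot\|$ for the operator norm. Superscripts indicate marginals. For $S\subseteq[1:n]$, the sites of $C^n$ indexed by $S$ form $C_S$, and $X_S$ is the operator acting as $X$ on each of them and as the identity elsewhere. The channel $\Res^\xi_S$ replaces each site in $S$ by the state $\xi$. The channel $\T$ applies a uniformly random permutation to the $n$ sites, and an operator fixed by $\T$ is called invariant. An \emph{operation} is a completely positive, trace-nonincreasing map. The binary entropy is $H_b(\cdot)$, and $\log$ is binary. Standard facts used without comment can be found in \cite{Watrous}.

\section{Coding Theorems}\label{sec:coding}

\begin{definition}\label{def:code}
A code of length $n$ consists of a finitely valued seed $W$, a maximally entangled state on $K_AK_B$ of Schmidt rank $|K|$, and, for each value $w$, an encoding channel $A^nK_A\to M$ and a decoding channel $MK_B\to B^n$. Its output $\tau$ is the state of $R^nB^n$ averaged over $W$. Besides \eqref{eq:blk} and \eqref{eq:avg}, we consider the local error
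\begin{align*}
\epsilon_{\rm loc}:=\max_{t}\big\|\tau^{R^nB_t}-(\theta\on)^{R^nB_t}\big\|_1.
\end{align*}
A pair $(q,e)$ is achievable for a given error measure if, for every $\epsilon>0$ and all large $n$, some code has error at most $\epsilon$ and
\begin{align*}
\log|M|\le n(q+\epsilon),\qquad\log|K|\le ne.
\end{align*}
The sets of achievable pairs for $\epsilon_{\rm avg}$ and $\epsilon_{\rm blk}$ are denoted $\mathcal{R}^{\rm avg}_{\rm cr}$ and $\mathcal{R}^{\rm blk}_{\rm cr}$. The set of achievable pairs for $\epsilon_{\rm loc}$ with private randomness only (i.e., with $W$ constant) is denoted $\mathcal{R}^{\rm loc}_{\rm pr}$.
\end{definition}

\begin{remark}
Setting $e=0$ forbids entanglement. By Carath\'eodory's theorem, seeds with infinitely many values give nothing more. We always have $\epsilon_{\rm avg}\le\epsilon_{\rm loc}\le\epsilon_{\rm blk}$. In visible compression, $\epsilon_{\rm loc}$ tests each output letter given the entire label sequence, and the letterwise criteria of \cite{Winter} for the trace distance lie between $\epsilon_{\rm avg}$ and $\epsilon_{\rm loc}$.
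\end{remark}

\begin{theorem}\label{thm:main}
For every source $\rho^{RA}$ and every channel $\mathcal{N}$,
\begin{align*}
\mathcal{R}^{\rm avg}_{\rm cr}=\mathcal{R}^{\rm loc}_{\rm pr}=\mathcal{R}^{\rm blk}_{\rm cr}.
\end{align*}
\end{theorem}

\begin{remark}\label{rem:subseq}
The substantial inclusion is $\mathcal{R}^{\rm avg}_{\rm cr}\subseteq\mathcal{R}^{\rm blk}_{\rm cr}$. Its proof uses only a sequence of codes, of arbitrary lengths, that meet the rate constraints and have $\epsilon_{\rm avg}\to0$.
\end{remark}

\begin{IEEEproof}
See Appendix \ref{app:main}. In outline, many copies of a per-letter code confine the decoder's output and its environment to a subspace of known dimension. Operators of low weight enlarge this subspace only slightly, so the encoder can afford to prepare a repaired state in it. The repair may disturb the marginal on $R^n$, which the encoder cannot change. Averaging over a short list of random permutations restores that marginal, and Uhlmann's theorem then supplies the encoder.
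\end{IEEEproof}

As in the classical theory, it follows that a rate-distortion code can always be taken to simulate a memoryless channel.

\begin{corollary}\label{cor:rd}
Let $\mathcal{C}$ be a closed set of states on $RB$. Suppose that a sequence of codes satisfies the rate constraints for $(q,e)$ with $\epsilon\to0$, and that the distance from $\frac1n\sum_t\tau^{R_tB_t}$ to $\mathcal{C}$ tends to zero. Then $(q,e)\in\mathcal{R}^{\rm blk}_{\rm cr}$ for some target $\theta\in\mathcal{C}$.
\end{corollary}

\begin{IEEEproof}
Each averaged state is the image of $\rho^{RA}$ under a channel from $A$ to $B$, and the set of such images is compact. Take a limit point $\theta$ and use Remark \ref{rem:subseq}.
\end{IEEEproof}

For instance, $\mathcal{C}$ may be specified by a distortion constraint $\tr\Delta\theta\le D$ together with a prescribed output state $\theta^B$. Corollary \ref{cor:rd} then says that, with common randomness, the weak-sense and strong-sense perfect perceptual quality of \cite{Chen} have the same cost for quantum sources too.

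The repair used in Theorem \ref{thm:main} is a statement about states alone.

\begin{definition}
An operator on $C^n$ has weight at most $r$ if it is a sum of operators, each acting on at most $r$ sites. An operation is $r$-sparse if it has a Kraus representation by operators of weight at most $r$.
\end{definition}

The $r$-sparse operations form a compact convex set, since their Choi matrices are exactly those of operations supported on a fixed subspace. Weights add under composition.

\begin{theorem}\label{thm:repair}
For every state $\theta$ on $C$ and every $\gamma\in(0,\frac12)$, there is $\kappa>0$ with the following property. Let $\sigma$ be a state on $C^\ell$ such that $\bar\sigma:=\frac1\ell\sum_t\sigma^{C_t}$ has full rank and $\|\bar\sigma-\theta\|_1\le\kappa$. Then, for $n=N\ell$ and $N\to\infty$, there are $\gamma n$-sparse operations $\Lambda_n$ such that $p_n:=\tr\Lambda_n(\sigma^{\otimes N})\ge2^{-o(n)}$ and
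\begin{align*}
\big\|p_n^{-1}\T\big(\Lambda_n(\sigma^{\otimes N})\big)-\theta\on\big\|_1\to0.
\end{align*}
\end{theorem}

\begin{remark}
It is essential that $\kappa$ does not depend on $\ell$. The target $\theta$ need not have full rank.
\end{remark}

\begin{IEEEproof}
See Appendix \ref{app:repair}. By the minimax theorem, it is enough to pass one invariant test at a time. After a little noise is added, such a test is close to an operator of weight $o(n)$, and a power of this operator serves as the Kraus operator that passes it.
\end{IEEEproof}

\section{On the Gap to the Holevo Quantity}\label{sec:gap}

For visible compression without entanglement, the Holevo quantity $\chi$ is a lower bound on the rate \cite{BCFJS}. It is not always attained \cite{Polloreno}, and one may ask how far off it can be. In the one-shot setting, there are nearly incompressible ensembles with bounded $\chi$ \cite{BN,KuLa}. Those results do not exclude savings from coding over many letters. We now show that near-incompressibility persists asymptotically, under all the criteria above.

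Let $1\le k\le m$ and let $B$ consist of $m$ qubits. Let the label $x=(g_1,\dots,g_k)$ be uniform over the $k$-tuples of commuting signed Hermitian Pauli operators such that no nonempty product of them is $\pm I$. Define
\begin{align*}
\Pi_x:=\prod_{j=1}^k\frac{I+g_j}2,\qquad\rho_x:=2^{k-m}\Pi_x.
\end{align*}
The average state is maximally mixed, so $\chi=k$. Let $\mathcal{R}_{m,k}$ be the region of Theorem \ref{thm:main} for visible compression of this ensemble.

\begin{theorem}\label{thm:gap}
Every $(q,e)\in\mathcal{R}_{m,k}$ satisfies
\begin{align}
q+e\ge\frac{k}{k+1}\,m-\frac k2.\label{eq:lower}
\end{align}
Moreover, $\big((1-2^{-k})m+\frac32,\,0\big)\in\mathcal{R}_{m,k}$.
\end{theorem}

\begin{remark}
For $k=1$ we have $\chi=1$, while the optimal rate without entanglement lies between $\frac{m-1}2$ and $\frac{m+3}2$. For $m\ge2$ and $k=\lfloor\sqrt{2m}\rfloor$, the rate is at least $m-\sqrt{2m}$. With enough entanglement, $\chi/2$ qubits suffice \cite{BDHSW}. Thus common randomness cannot replace entanglement in the quantum reverse Shannon theorem, even up to a constant factor in rate.
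\end{remark}

\begin{IEEEproof}
By Theorem \ref{thm:main}, we may prove \eqref{eq:lower} under the block criterion. Take a code with $\epsilon_{\rm blk}\le\epsilon$, where $2k\sqrt{2\epsilon}\le\frac12$, and put $z:=|M||K|$ and $\Pi_{x^n}:=\bigotimes_t\Pi_{x_t}$. For some value of the seed, the test $\Pi_{X^n}$ accepts the output with probability at least $1-\epsilon$. Dilate the corresponding decoder to an isometry $MK_B\to B^nE$, and let $P$ be the rank-$z$ projector onto its range. By Markov's inequality, with probability at least $\frac12$ over $X^n$, this range contains a unit vector $v$ with $\|(I-\Pi_{X^n})v\|^2\le2\epsilon$.

Let $G_j$ be the tensor product of the $j$-th generators of $X_1,\dots,X_n$, and let
\begin{align*}
F:=PG_kP\cdots PG_2PG_1P.
\end{align*}
Since $G_j\Pi_{X^n}=\Pi_{X^n}$, we have $\|G_jv-v\|\le2\sqrt{2\epsilon}$. Telescoping gives $\|Fv-v\|\le\frac12$. Hence
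\begin{align}
\E\tr FF^\dagger\ge\tfrac18.\label{eq:moment}
\end{align}

Signs do not affect $FF^\dagger$. Up to signs, the number of labels is
\begin{align*}
\prod_{j=0}^{k-1}(2^{2m-j}-2^j)&=2^{2mk-\binom k2}\prod_{j=0}^{k-1}(1-4^{j-m})\\
&\ge2^{2mk-\binom k2-1}.
\end{align*}
The expectation in \eqref{eq:moment} is therefore at most $2^{n(\binom k2+1)}$ times its value when $G_1,\dots,G_k$ are independent and uniform over all Pauli strings on $B^n$. For a uniform Pauli string $G$ and a fixed $0\le Y\le aP$,
\begin{align*}
\E[PGYGP]=2^{-mn}P(I\otimes\tr_{B^n}Y)P\le az2^{-mn}P,
\end{align*}
because $\|\tr_{B^n}P\|\le z$. Applying this $k$ times yields
\begin{align*}
\tfrac18\le2^{n(\binom k2+1)}z^{k+1}2^{-mnk}.
\end{align*}
As $\binom k2+1\le\frac{k(k+1)}2$, letting $n\to\infty$ and $\epsilon\to0$ proves \eqref{eq:lower}.

For achievability, let the seed be a uniform $u\in\{0,1\}^m$. If no nonempty product of $g_1,\dots,g_k$ is diagonal, then $\bra u\Pi_x\ket u=2^{-k}$, and we set $\sigma_{x,u}:=2^k\Pi_x\proj u\Pi_x$. Otherwise we set $\sigma_{x,u}:=\rho_x$. In both cases the average of $\sigma_{x,u}$ over $u$ is $\rho_x$. Up to sign, each nonempty product is uniform over the nonidentity Pauli strings, so it is diagonal with probability $1/(2^m+1)$. It follows that $\bar\sigma_u:=\E\sigma_{X,u}$ satisfies
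\begin{align*}
\bra u\bar\sigma_u\ket u\ge2^{-k}-2^{-m}.
\end{align*}
The entropy of $\bar\sigma_u$ is at most that of its diagonal, which is at most $1+(1-2^{-k}+2^{-m})m\le(1-2^{-k})m+\frac32$. Given $u$, the states $\sigma_{x_t,u}$ can be sent at this rate by Schumacher compression \cite[Proposition 6]{BCFJS}. The resulting codes have $\epsilon_{\rm avg}\to0$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Over a single quantum link, the per-letter criterion and the block criterion with common randomness have the same qubit--entanglement region. Achievability may therefore be proved under the weakest criterion and converses under the strongest, as was done in Theorem \ref{thm:gap}. The argument gives no single-letter formula for the region, and it does not determine the least amount of common randomness needed. Closing the gap between the two bounds of Theorem \ref{thm:gap} for $k\ge2$ is also left open.

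\appendices

\section{Proof of Theorem \ref{thm:repair}}\label{app:repair}

Put $d:=|C|$, $\delta:=\gamma/9$, and $\sigma_n:=\sigma^{\otimes N}$. We need four lemmas. The first is a form of the de Finetti reduction \cite{CKR}.

\begin{lemma}\label{lem:overlap}
Let $C'$ be a copy of $C$. There are purifications $\Psi_n\in(CC')\on$ of $\T(\sigma_n)$ and unit vectors $\phi_n\in CC'$ such that
\begin{align}
|\langle\phi_n\on|\Psi_n\rangle|^2\ge(n+1)^{-d^2}\label{eq:overlap}
\end{align}
and $\xi_n:=\tr_{C'}\proj{\phi_n}\to\bar\sigma$.
\end{lemma}

\begin{IEEEproof}
The vector $\Psi_n:=(\T(\sigma_n)^{1/2}\otimes I)\sum_i\ket i\ket i$ lies in the symmetric subspace of $(CC')\on$. This subspace has dimension $D\le(n+1)^{d^2}$, and its projector is $D\int\proj\phi\on d\phi$. Hence some $\phi_n$ satisfies \eqref{eq:overlap}.

Suppose that $\xi_n\not\to\bar\sigma$. Then there are $a>0$ and a Hermitian $O$ with $\|O\|\le1$ such that $\tr O(\xi_n-\bar\sigma)\ge2a$ along a subsequence. Let $\Gamma$ be the invariant projector onto the event that the average of $O$ over the $n$ sites is at least $\tr O\bar\sigma+a$. By Hoeffding's inequality, both $\tr\Gamma\sigma_n$ and $\tr(I-\Gamma)\xi_n\on$ are at most $\exp(-Na^2/2)$. Therefore
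\begin{align*}
|\langle\phi_n\on|\Psi_n\rangle|&\le\|\Gamma\Psi_n\|+\|(I-\Gamma)\phi_n\on\|\\
&\le2\exp(-Na^2/4),
\end{align*}
which contradicts \eqref{eq:overlap}.
\end{IEEEproof}

We drop the subscript from $\phi_n,\Psi_n,\xi_n$. The next lemma plays the role that reverse hypercontractivity has in \cite{LHV,BDR}.

\begin{lemma}\label{lem:blowup}
There is $c=c(\delta,d)$ such that, for all large $n$ and every invariant projector $\Gamma$ with $\tr\Gamma\xi\on\ge1/n$, some $S$ with $|S|\le2\delta n$ satisfies
\begin{align*}
\tr\Gamma\Res^\xi_S(\sigma_n)\ge n^{-c}.
\end{align*}
\end{lemma}

\begin{IEEEproof}
Let $\Phi:=\proj\phi$ and consider the polynomial
\begin{align*}
f(z):=\bra{\phi\on}\Gamma\big(\Phi+z(I-\Phi)\big)\on\ket\Psi.
\end{align*}
We have $|f|\le1$ on the closed unit disc, and
\begin{align*}
|f(0)|=\tr(\Gamma\xi\on)\,|\langle\phi\on|\Psi\rangle|\ge n^{-d^2-1}.
\end{align*}
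Let $\vartheta>0$ be the harmonic measure at $0$ of the slit $[1-\delta,1)$ in the unit disc with this slit removed. The two-constants theorem \cite{Ransford} states that $|f(0)|\le\max_{z\in[1-\delta,1]}|f(z)|^\vartheta$. So $|f(z)|\ge n^{-(d^2+1)/\vartheta}$ for some $z\in[1-\delta,1]$.

For this $z$ we have $(\Phi+z(I-\Phi))\on=\E\Phi_S$, where $S$ contains each site independently with probability $1-z\le\delta$. Hence $|f(z)|\le\E\|\Gamma\Phi_S\Psi\|$. The probability that $|S|>2\delta n$ is at most $\exp(-2\delta^2n)$. Thus some $S$ with $|S|\le2\delta n$ has $\|\Gamma\Phi_S\Psi\|^2\ge n^{-c}$, where $c:=2(d^2+1)/\vartheta+1$. Since
\begin{align*}
\Phi_S\proj\Psi\Phi_S\le\Phi^{\otimes|S|}\otimes\tr_{(CC')_S}\proj\Psi,
\end{align*}
we get $\tr\Gamma\Res^\xi_S(\T(\sigma_n))\ge n^{-c}$. As $\Gamma$ is invariant, the left side is the average of $\tr\Gamma\Res^\xi_{S'}(\sigma_n)$ over the sets $S'$ of size $|S|$.
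\end{IEEEproof}

\begin{lemma}\label{lem:smooth}
Suppose that $\xi\ge\nu I$ with $\nu>0$, and let $\mathcal{D}(Y):=(1-\delta)Y+\delta\tr(\xi Y)I$. For all $n$ above a threshold depending only on $(d,\delta,\nu)$, and every invariant $T$ with $0\le T\le I$, there is an invariant Hermitian $\hat T$ of weight at most $r:=\lceil6n^{2/3}\rceil$ with $\|\mathcal{D}\on(T)-\hat T\|\le1/n$.
\end{lemma}

\begin{IEEEproof}
By Schur--Weyl duality, $U\on=\bigoplus_\lambda\pi_\lambda(U)\otimes I$ for unitary $U$, and $T=\bigoplus_\lambda T_\lambda\otimes I$. Here the $\pi_\lambda$ are inequivalent irreducible representations whose dimensions satisfy $\sum_\lambda d_\lambda^2\le(n+1)^{d^2}$. Schur orthogonality gives
\begin{align}
T=\int b(U)U\on dU,\label{eq:fourier}
\end{align}
where $dU$ is the Haar probability measure and $b(U):=\sum_\lambda d_\lambda\tr(T_\lambda\pi_\lambda(U)^\dagger)$. In particular, $|b(U)|\le(n+1)^{d^2}$.

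Fix $U$, write $\tr\xi U=wy$ with $w\in[0,1]$ and $|y|=1$, and let $\Delta:=\|U-yI\|$. In an eigenbasis of $U$, with eigenvalues $u_j$,
\begin{align*}
1-w=\frac12\sum_j\xi_{jj}|u_j-y|^2\ge\frac{\nu\Delta^2}2.
\end{align*}
Hence $\|\mathcal{D}(U)\|\le1-\delta(1-w)\le\exp(-\delta\nu\Delta^2/2)$. If $\Delta>n^{-1/3}$, then $\mathcal{D}(U)\on$ has norm at most $\exp(-\delta\nu n^{1/3}/2)$, and we replace it by $0$.

If $\Delta\le n^{-1/3}$, write $\mathcal{D}(U)=aI+Y$ with $Y:=(1-\delta)(U-yI)$ and $|a|\le1$. Expand the tensor power and delete the terms with more than $r$ factors $Y$. Their total norm is at most
\begin{align*}
\sum_{j>r}\binom njn^{-j/3}\le\sum_{j>r}\Big(\frac{3n^{2/3}}j\Big)^j\le2^{-r}.
\end{align*}
Make these replacements in the image of \eqref{eq:fourier} under $\mathcal{D}\on$. The result is invariant, has weight at most $r$, and is within $1/n$ of $\mathcal{D}\on(T)$ for large $n$. Let $\hat T$ be its Hermitian part.
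\end{IEEEproof}

The last lemma is a known fact about approximating the AND function \cite{BCWZ}. We include the short construction.

\begin{lemma}\label{lem:poly}
There is $\beta=\beta(\delta)>0$ such that, for all large $n$, some real polynomial $g$ of degree at most $\delta n$ has $g(0)=1$ and $|g(j)|\le2^{-\beta n}$ for $j\in[1:n]$.
\end{lemma}

\begin{IEEEproof}
Choose $a_0\in(0,\delta/3)$ so small that $H_b(a_0)<\frac\delta2\log(1+2\sqrt{a_0})$. Let $a:=\lceil a_0n\rceil$, and let $\mathrm{Ch}$ be the Chebyshev polynomial of degree $\lceil\delta n/2\rceil$. Set
\begin{align*}
g(z):=\frac{\mathrm{Ch}\big(\frac{n+a-2z}{n-a}\big)}{\mathrm{Ch}\big(\frac{n+a}{n-a}\big)}\prod_{i=1}^a\Big(1-\frac zi\Big).
\end{align*}
This vanishes on $[1:a]$. For $j\in[a+1:n]$, the product has modulus $\binom{j-1}a\le2^{nH_b(a/n)}$, the numerator has modulus at most $1$, and the denominator is at least $\frac12(1+2\sqrt{a_0})^{\delta n/2}$.
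\end{IEEEproof}

We can now prove Theorem \ref{thm:repair}. Choose $\alpha\in(0,\delta]$ with $H_b(\alpha)<\beta$. Let $\lambda_0$ be the least nonzero eigenvalue of $\theta$, and set
\begin{align*}
\kappa:=\tfrac12\min\{\alpha,\delta\lambda_0\}.
\end{align*}
By Lemma \ref{lem:overlap}, for large $n$ we have $\|\xi-\theta\|_1\le2\kappa$ and $\xi\ge\nu I$, with $\nu>0$ independent of $n$.

\emph{Step 1: Reaching $\xi\on$.} Let $s:=\lceil n^{1/4}\rceil$ and $p:=16^{-s}$. Let $\mathcal{K}$ be the set of states $\Lambda(\sigma_n)/p$, where $\Lambda$ is $5\delta n$-sparse and $\tr\Lambda(\sigma_n)=p$. This set is compact and convex. By the minimax theorem,
\begin{align}
\min_{\omega\in\mathcal{K}}\tfrac12\|\T(\omega)-\xi\on\|_1=\max_T\min_{\omega\in\mathcal{K}}\tr T(\xi\on-\omega),\label{eq:minimax}
\end{align}
where $T$ ranges over the invariant operators with $0\le T\le I$. We show that \eqref{eq:minimax} is $o(1)$. All estimates below are uniform in $T$.

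Fix $T$, put $t:=\tr T\xi\on$ and $\eta:=n^{-1/6}$, and take $\hat T$ from Lemma \ref{lem:smooth}. Its spectrum lies in $[-\frac1n,1+\frac1n]$. Since the adjoint of $\mathcal{D}$ fixes $\xi$, we have $\tr\hat T\xi\on\ge t-\frac1n$. Let $\Gamma$ be the spectral projector of $\hat T$ for the eigenvalues that are at least $t-\eta$. It is invariant, and for large $n$,
\begin{align*}
\tr\Gamma\xi\on\ge\frac{\eta-1/n}{1+\eta+1/n}\ge\frac1n.
\end{align*}
Lemma \ref{lem:blowup} gives $\omega_1:=\Res^\xi_S(\sigma_n)$ with $|S|\le2\delta n$ and $\tr\Gamma\omega_1\ge n^{-c}$.

We amplify this overlap with a polynomial filter, a device familiar from ground-state theory \cite{AKLV}. Let
\begin{align*}
X:=\Big(\frac{I+\hat T}3\Big)^s,\qquad\omega_2:=\frac{X\omega_1X}{\tr X\omega_1X}.
\end{align*}
The weight of $X$ is $O(n^{11/12})$. Also $4^{-s}I\le X\le I$, so $\tr X\omega_1X\ge p$. Under $\omega_2$, the probability that $\hat T$ takes a value below $t-2\eta$ is at most
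\begin{align*}
n^c\Big(\frac{1+t-2\eta}{1+t-\eta}\Big)^{2s}\le n^c\exp(-\eta s)\to0.
\end{align*}
Consequently $\tr\mathcal{D}\on(T)\omega_2\ge t-o(1)$.

The adjoint of $\mathcal{D}\on$ is $\E\Res^\xi_{S'}$, where $S'$ contains each site independently with probability $\delta$. Conditioning on $|S'|\le2\delta n$ makes this channel $2\delta n$-sparse and changes its output by $o(1)$ in trace norm. Applying it to $\omega_2$ gives a state $\omega_3$ with $\tr T\omega_3\ge t-o(1)$. The operation leading from $\sigma_n$ to $\omega_3$ is $(4\delta n+o(n))$-sparse and succeeds with probability at least $p$. Scaling it down shows that $\omega_3\in\mathcal{K}$. By \eqref{eq:minimax}, there is thus a single $\omega\in\mathcal{K}$ with
\begin{align}
\|\T(\omega)-\xi\on\|_1\to0.\label{eq:reach}
\end{align}

\emph{Step 2: From $\xi$ to $\theta$.} This is the counterpart of the maximal coupling in \cite{Chen}. Let $\Pi$ be the projector onto the support of $\theta$, let $\Pi^\perp:=I-\Pi$, and define the channels
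\begin{align*}
\mathcal{A}(Y)&:=\Pi Y\Pi+\tr(\Pi^\perp Y)\theta,\\
\mathcal{B}(Y)&:=(1-\delta)Y+\delta\tr(Y)\zeta,
\end{align*}
where $\delta\zeta:=\theta-(1-\delta)\mathcal{A}(\xi)$. The state $\mathcal{A}(\xi)$ is supported on $\Pi$ and lies within $2\kappa$ of $\mathcal{A}(\theta)=\theta$. Therefore $\delta\zeta\ge(\delta\lambda_0-2\kappa)\Pi\ge0$, and $\zeta$ is a state. By construction, $\mathcal{B}\mathcal{A}(\xi)=\theta$. Tensor powers of a channel commute with $\T$, so \eqref{eq:reach} gives
\begin{align}
\|\T((\mathcal{B}\mathcal{A})\on(\omega))-\theta\on\|_1\to0.\label{eq:target}
\end{align}

It remains to make these channels sparse. As in Step 1, $\mathcal{B}\on$ can be replaced by a $2\delta n$-sparse channel at a cost of $o(1)$. For $\mathcal{A}\on$, write
\begin{align*}
\mathcal{A}\on(\omega)=\sum_S\Res^\theta_S(V_S\omega V_S),\qquad V_S:=\Pi_S^\perp\Pi_{S^c}.
\end{align*}
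The projector $\sum_{|S|>\alpha n}V_S$ is invariant, and $\tr\Pi^\perp\xi\le\kappa\le\alpha/2$. By \eqref{eq:reach} and the law of large numbers, the terms with $|S|>\alpha n$ have total trace $o(1)$. Delete them. In the other terms, replace $V_S$ by
\begin{align*}
V'_S:=\Pi_S^\perp\,g\Big(\sum_{i\notin S}\Pi^\perp_{\{i\}}\Big),
\end{align*}
with $g$ from Lemma \ref{lem:poly}. Each $V'_S$ is a contraction with $\|V'_S-V_S\|\le2^{-\beta n}$. There are at most $2^{nH_b(\alpha)}$ terms, so the output changes by at most $2^{1+n(H_b(\alpha)-\beta)}=o(1)$ in trace norm. Moreover,
\begin{align*}
\sum_{|S|\le\alpha n}(V'_S)^2\le\big(1+2^{n(H_b(\alpha)-2\beta)}\big)I\le2I.
\end{align*}
One half of the modified map is therefore a $2\delta n$-sparse operation, which succeeds on $\omega$ with probability $\frac12-o(1)$.

Let $\Lambda_n$ be the composition of the operation defining $\omega$ with the two sparse operations just constructed. It is $9\delta n=\gamma n$-sparse, and $p_n=(\frac12-o(1))p=2^{-o(n)}$. The required convergence follows from \eqref{eq:target}. \hfill$\blacksquare$

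\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We use two published results in the following forms.

\emph{Uhlmann's theorem} \cite{Watrous}: If $\psi^{XY}$ is pure and a state $\Xi^{XM}$ satisfies $\|\Xi^X-\psi^X\|_1\le\epsilon$, then some channel $Y\to M$ maps $\psi^{XY}$ to within $2\sqrt\epsilon$ of $\Xi^{XM}$ in trace norm.

\emph{Decoupling} \cite{DBWR}: If a state $\Xi^{XMK}$ satisfies $\Xi\le a\,\varrho^X\otimes I$ for some state $\varrho^X$, then some unitary $U$ on $MK$ satisfies
\begin{align*}
\Big\|\tr_M(U\Xi U^\dagger)-\Xi^X\otimes\frac{I}{|K|}\Big\|_1\le\sqrt{\frac{a|K|}{|M|}}.
\end{align*}

We also need a standard soft-covering estimate and a domination property of sparse operations.

\begin{lemma}\label{lem:cover}
If $Y_1,\dots,Y_L$ are i.i.d. random states with $Y_j\le a\varrho$ for a fixed state $\varrho$, then
\begin{align*}
\E\Big\|\frac1L\sum_jY_j-\E Y_1\Big\|_1\le\sqrt{a/L}.
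\end{align*}
\end{lemma}

\begin{IEEEproof}
Work on the support of $\varrho$. H\"older's inequality gives $\|Y\|_1\le\|\varrho^{-1/4}Y\varrho^{-1/4}\|_2$ for every $Y$. By independence, the mean square of this norm of the deviation is at most $\frac1L\E\tr(\varrho^{-1/2}Y_1\varrho^{-1/2}Y_1)\le a/L$.
\end{IEEEproof}

Fix an orthogonal basis of unitaries on $C$ that contains $I$. Let $\mathcal{P}_r$ be the set of $n$-fold tensor products of its elements with at most $r$ nonidentity factors.

\begin{lemma}\label{lem:dominate}
If $\Lambda$ is an $r$-sparse operation on $C^n$ and $\omega$ is a state on $C^nE$, then $\Lambda(\omega)\le\sum_{P\in\mathcal{P}_r}P\omega P^\dagger$.
\end{lemma}

\begin{IEEEproof}
Expand the Kraus operators as $X_i=\sum_{P\in\mathcal{P}_r}c_{i,P}P$. The Cauchy--Schwarz inequality gives
\begin{align*}
X_i\omega X_i^\dagger\le\Big(\sum_P|c_{i,P}|^2\Big)\sum_PP\omega P^\dagger,
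\end{align*}
and $\sum_{i,P}|c_{i,P}|^2=|C|^{-n}\tr\sum_iX_i^\dagger X_i\le1$.
\end{IEEEproof}

The inclusion $\mathcal{R}^{\rm loc}_{\rm pr}\subseteq\mathcal{R}^{\rm avg}_{\rm cr}$ is immediate.

Next we show $\mathcal{R}^{\rm blk}_{\rm cr}\subseteq\mathcal{R}^{\rm loc}_{\rm pr}$, by the sampling argument that Winter \cite{Winter} used for commuting states. Let $\tau_w$ be the output of a code when $W=w$. Its marginal on $R^n$ is $(\rho^R)\on$, so
\begin{align*}
\tau_w^{R^nB_t}\le|B|^2\,(\rho^R)\on\otimes\frac I{|B|}.
\end{align*}
Draw $n^4$ independent seeds and apply Lemma \ref{lem:cover} for each $t$. Summing over $t$ shows that, for some list of seeds, the uniform mixture of the corresponding codes has $\epsilon_{\rm loc}\le\epsilon_{\rm blk}+|B|/n$. The encoder picks a seed from the list privately and sends its index, using $4\log n$ additional qubits.

Finally we show $\mathcal{R}^{\rm avg}_{\rm cr}\subseteq\mathcal{R}^{\rm blk}_{\rm cr}$. Take a sequence of codes that meet the rate constraints for $(q,e)$ with $\epsilon\to0$ and have $\epsilon_{\rm avg}\to0$.

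\emph{Step 1: Reduction to a pure source.} Let $\psi^{RR'A}$ purify $\rho^{RA}$, and run the codes on copies of $\psi$. Along a subsequence, the averaged one-letter outputs converge to a state $\tilde\theta^{RR'B}$ with $\tilde\theta^{RB}=\theta$ and $\tilde\theta^{RR'}=\psi^{RR'}$. A block simulation of $\tilde\theta$ is also one of $\theta$. We may therefore rename the support of $\psi^{RR'}$ as $R$ and $\tilde\theta$ as $\theta$. From now on the source is a pure state $\psi^{RA}$, and $\varrho:=\psi^R=\theta^R\ge\mu I$ for some $\mu>0$. By Uhlmann's theorem, some channel on $A$ maps $\psi$ to $\theta$. Put $C:=RB$ and $d:=|C|$.

\emph{Step 2: A code without a seed.} Fix $\gamma\in(0,\frac12)$, and take $\kappa$ from Theorem \ref{thm:repair}. Choose a code from the sequence with $\epsilon_{\rm avg}\le\kappa/2$ and qubit rate at most $q+\gamma$. By Carath\'eodory's theorem, its seed can be replaced by one with at most $d^2$ values without changing the averaged one-letter output. Repeat this code many times with a single seed, which the encoder draws privately and appends to the message. Let the decoder also depolarize each output letter with a small positive probability. This gives a code of some length $\ell$, with no shared seed, such that
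\begin{align*}
\log|M|\le\ell(q+2\gamma),\qquad\log|K|\le\ell e,
\end{align*}
and whose output $\sigma$ on $C^\ell$ satisfies the hypothesis of Theorem \ref{thm:repair}.

\emph{Step 3: The repaired state.} Let $n=N\ell$. Run $N$ copies of this code, with the decoders dilated to isometries. Their joint range is a subspace $Q\subseteq B^nE$ of dimension $(|M||K|)^N$, with projector $P_Q$. Let $\omega_0$ be the resulting state of $R^nB^nE$. In each copy, the state of $R^\ell MK_B$ has marginal $\varrho^{\otimes\ell}\otimes I/|K|$ on $R^\ell K_B$, so it is at most $(|M|/|K|)\varrho^{\otimes\ell}\otimes I$. Hence, with $a:=(|M|/|K|)^N$,
\begin{align}
\omega_0^{R^n}=\varrho\on,\qquad\omega_0\le a\,\varrho\on\otimes P_Q.\label{eq:omega0}
\end{align}
Take $\Lambda_n$ from Theorem \ref{thm:repair} and let $\omega:=\Lambda_n(\omega_0)/p_n$. Then
\begin{align}
\|\T(\omega^{C^n})-\theta\on\|_1\to0.\label{eq:good}
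\end{align}

Choose the unitary basis on $C$ to be a product of bases on $R$ and $B$, so that each $P\in\mathcal{P}_{\gamma n}$ factors as $P_R\otimes P_B$. Let
\begin{align*}
J&:=|\mathcal{P}_{\gamma n}|\le2^{n(H_b(\gamma)+2\gamma\log d)},\\
G&:=p_n^{-1}J\mu^{-\gamma n},
\end{align*}
and let $Q'$ be the span of the subspaces $P_BQ$. Then $\dim Q'\le J(|M||K|)^N$. We have $P_R\varrho\on P_R^\dagger\le\mu^{-\gamma n}\varrho\on$ and $P_BP_QP_B^\dagger\le P_{Q'}$. Lemma \ref{lem:dominate} and \eqref{eq:omega0} now give
\begin{align}
\omega^{R^n}\le G\varrho\on,\qquad\omega\le Ga\,\varrho\on\otimes P_{Q'}.\label{eq:omega}
\end{align}
In particular, $\omega$ is a state on $R^n\otimes Q'$.

\emph{Step 4: The new code.} Let $L:=\lceil nG\rceil$. The common randomness is a list $\pi_1,\dots,\pi_L$ of independent uniform permutations of $[1:n]$. Given the list, define a state on $R^n\otimes(\mathbb{C}^L\otimes Q')$ by
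\begin{align*}
\Xi:=\frac1L\sum_{j=1}^L\proj j\otimes\pi_j^R\,\omega\,(\pi_j^R)^\dagger,
\end{align*}
where $\pi_j^R$ permutes the sites of $R^n$ only. By \eqref{eq:omega}, Lemma \ref{lem:cover}, and \eqref{eq:good},
\begin{align}
\E\|\Xi^{R^n}-\varrho\on\|_1\le n^{-1/2}+\|\T(\omega^{R^n})-\varrho\on\|_1\to0.\label{eq:marginal}
\end{align}

Embed $\mathbb{C}^L\otimes Q'$ in $M'K'_B$, where $|M'|:=LJ|M|^N$ and $|K'|:=|K|^N$. By \eqref{eq:omega}, $\Xi\le(a/n)\varrho\on\otimes I$, and $a|K'|/|M'|\le1$. Decoupling gives a unitary $U$ on $M'K'_B$, depending on the list, such that the marginal of $U\Xi U^\dagger$ on $R^nK'_B$ is within $n^{-1/2}$ of $\Xi^{R^n}\otimes I/|K'|$.

The source and a maximally entangled state on $K'_AK'_B$ together form a pure state whose marginal on $R^nK'_B$ is $\varrho\on\otimes I/|K'|$. By Uhlmann's theorem, \eqref{eq:marginal}, and Jensen's inequality, there are encoders $A^nK'_A\to M'$ that produce $U\Xi U^\dagger$ with expected error $o(1)$.

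The decoder applies $U^\dagger$, reads $j$, discards $E$, and permutes $B^n$ by $\pi_j$. Outside the embedded subspace it acts arbitrarily. On the ideal state $U\Xi U^\dagger$, its output is $\frac1L\sum_j\pi_j\omega^{C^n}\pi_j^\dagger$, where $\pi_j$ now permutes the sites of $C^n$. The average of this state over the common randomness is $\T(\omega^{C^n})$. Hence $\epsilon_{\rm blk}\to0$ by \eqref{eq:good}.

The new code has $\log|K'|\le ne$ and
\begin{align*}
\frac1n\log|M'|&\le q+2\gamma+2H_b(\gamma)+4\gamma\log d\\
&\quad+\gamma\log\frac1\mu+o(1).
\end{align*}
If the length is not a multiple of $\ell$, the encoder applies the channel from Step 1 to the fewer than $\ell$ remaining letters and sends the results uncompressed. Since $\gamma$ is arbitrary, $(q,e)\in\mathcal{R}^{\rm blk}_{\rm cr}$. \hfill$\blacksquare$

\end{document}
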